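\documentclass[11pt]{article}
\usepackage[hscale=0.8,vscale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bB}{\mathbf B}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bbeta}{\boldsymbol\eta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bchi}{\boldsymbol\chi}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\pt}{\partial_t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}

\newtheorem{lemma}{Lemma}[section]
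\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Sharp convergence orders for the individual variables of a Lagrange multiplier method for the Stokes-Biot model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Lagrange multiplier finite element method of Ambartsumyan, Khattatov, Yotov and Zunino for the quasi-static Stokes-Biot system. The known error estimate assigns to every variable the lowest of the orders of the three subproblems. We derive separate orders for the Stokes variables, the Darcy velocity and the displacement. They hold for all polynomial degrees and on non-matching grids, with constants independent of the final time. With Raviart-Thomas elements of index $k_p$, every variable attains the order of its own space if the degrees of the Stokes velocity and the displacement both lie in $\{k_p,k_p+1\}$. This holds for smooth solutions on all Lipschitz polygons and polyhedra, with no assumption of elliptic regularity, and it fails in general for every other choice of degrees. The orders obtained when the uncoupled problems have more than $H^{3/2}$ regularity are shown to be sharp for all degrees. Both the semi-discrete and the backward Euler formulations are analyzed.
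\end{abstract}

\section{Introduction}
Viscous flow along and into a deformable porous solid occurs in fractured reservoirs, in blood vessels and in filters. A standard model couples the Stokes equations to the quasi-static Biot system through conservation of mass, balance of stress and the Beavers-Joseph-Saffman (BJS) condition \cite{Showalter,BQQ}. A finite element method for this model combines three discretizations, one each for the free fluid, the Darcy flow and the skeleton. Their degrees can be chosen independently. In this paper we determine how the accuracy of each of them depends on the degrees of the other two.

Ambartsumyan, Khattatov, Yotov and Zunino \cite{AKYZ} use a mixed Darcy formulation and impose the continuity of flux with a Lagrange multiplier. Let $k_f$ and $k_s$ be the degrees of the Stokes velocity and the displacement, and let $m=k_p+1$ be the order of the Raviart-Thomas space $\mathcal{RT}_{k_p}$. Their main result \cite[Theorems 5.1 and 6.2]{AKYZ} bounds the spatial error of all variables in the energy norm by $Ce^{T/2}h^{\min\{k_f,m,k_s\}}$. Later work includes mixed elasticity formulations \cite{LY,CLY,GJY}, parameter-robust and total pressure formulations \cite{Boon,ACS}, and weak Galerkin methods \cite{LPW}. Estimates without exponential growth in time appear in \cite{LY} and, for the Biot system alone, in \cite{KZ}. As far as we know, the available energy estimates for the coupled model still give all variables the lowest of the three orders.

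The closest work on the influence of one subproblem on another is by Cao and Sun \cite{CaoSun}. For a penalized MINI/$\mathcal{RT}_0$ discretization of the Stokes-Darcy model, they prove that the first order Darcy approximation does not destroy the second order $L^2$ accuracy of the Stokes velocity. In the Stokes-Biot model there are six such influences, and two of them act through the volume.

In this work we show that, in the norms of \cite{AKYZ}, the Stokes variables, the Darcy velocity and the displacement converge with the respective orders
\begin{equation}\label{orders}
r_f=\min\{k_f,\;m+\tfrac12,\;\gamma(k_s)\},\quad
r_d=\min\{m,\;k_s+1,\;\gamma(k_f)\},\quad
r_s=\min\{k_s,\;m,\;\gamma(k_f)\},
\end{equation}
where
\begin{equation}\label{gamma}
\gamma(1)=2,\qquad \gamma(k)=k+1+\theta\quad\text{for }k\ge2 .
\end{equation}
The number $\theta\in(0,\frac12]$ is defined in \eqref{shift}. It is positive on every Lipschitz polytope, and it equals $\frac12$ if the uncoupled stationary problems have more than $H^{3/2}$ regularity. It does not affect \eqref{orders} when $k_f,m,k_s\le3$. For every triple of degrees we give examples in which the orders \eqref{orders} with $\theta=\frac12$ are not exceeded. Table~\ref{tab} lists some cases. Its first row is the choice made in the reservoir simulations of \cite{AKYZ}, for which both flows turn out to be second order accurate.

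\begin{table}[ht]
\centering
\begin{tabular}{lll|c|ccc}
\hline
Stokes & Darcy & displacement & order in \cite{AKYZ} & $r_f$ & $r_d$ & $r_s$\\ \hline
$\mathcal P_2$--$\mathcal P_1$ & $\mathcal{RT}_1$ & $\mathcal P_1$ & 1 & 2 & 2 & 1\\
$\mathcal P_2$--$\mathcal P_1$ & $\mathcal{RT}_0$ & $\mathcal P_1$ & 1 & 3/2 & 1 & 1\\
MINI & $\mathcal{RT}_1$ & $\mathcal P_2$ & 1 & 1 & 2 & 2\\
$\mathcal P_3$--$\mathcal P_2$ & $\mathcal{RT}_1$ & $\mathcal P_2$ & 2 & 5/2 & 2 & 2\\
$\mathcal P_4$--$\mathcal P_3$ & $\mathcal{RT}_3$ & $\mathcal P_2$ & 2 & $3+\theta$ & 3 & 2\\ \hline
\end{tabular}
\caption{Orders of convergence for some choices of spaces.}\label{tab}
\end{table}

As in \cite{AKYZ}, the solution is assumed to be smooth, but we measure its derivatives in the maximum norm and use one more time derivative. We also assume smooth coefficients and simplicial meshes, and we start the displacement from an elliptic projection instead of an interpolant.

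The main difficulty is that the boundary condition changes type where the interface meets the outer boundary. As a result the dual problems are in general not $H^2$ regular, even on rectangles. Horger, Melenk and Wohlmuth \cite{HMW} showed for scalar problems that smoothness of the solution can replace $H^2$ regularity, provided that a shift theorem beyond $H^{3/2}$ holds. We need only an arbitrarily small shift, which is always available. For this we prove a local regularity estimate for the \emph{discrete} dual solution, using the cut-off and superapproximation technique of Nitsche and Schatz \cite{NS}, see also \cite{AL}. The gain of half an order from a boundary strip follows an idea of \cite{MW}. The successive projections in Section~5 are in the spirit of \cite{DDW}, and the local test functions in the lower bounds are in the spirit of \cite{Verfurth}.

The paper is organized as follows. Section 2 states the model and Section 3 the semi-discrete method. Stability is proved in Section 4 and the error estimates in Section 5. The fully discrete method is treated in Section 6 and the Appendix. Section 7 contains the lower bounds, and Section 8 gives conclusions.

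\section{Stokes-Biot model problem}
Let $\Omega_f,\Omega_p\subset\mathbb R^d$, $d=2,3$, be disjoint, bounded, connected Lipschitz polytopes with outward normals $\bn_f,\bn_p$. Let $\Gamma=\partial\Omega_f\cap\partial\Omega_p$, $\Gamma_f=\partial\Omega_f\setminus\Gamma$ and $\Gamma_p=\partial\Omega_p\setminus\Gamma=\Gamma_p^D\cup\Gamma_p^N$. Each of these boundary parts is a finite union of segments or flat Lipschitz polygons, which we call \emph{faces}. We assume that $\Gamma$, $\Gamma_f$ and $\Gamma_p^D$ have positive measure and that $\operatorname{dist}(\Gamma_p^D,\Gamma)>0$.

With $\mathbf D$ the symmetric gradient, the stresses are
\[
\bs_f=2\mu_f\mathbf D(\bu_f)-p_f\mathbf I,\qquad
\bs_p=2\mu_p\mathbf D(\bbeta_p)+(\lambda_p\dv\bbeta_p-\alpha p_p)\mathbf I ,
\]
and the equations on $(0,T]$ are
\begin{align*}
&-\dv\bs_f=\mathbf f_f,\quad \dv\bu_f=q_f &&\text{in }\Omega_f,\\
&-\dv\bs_p=\mathbf f_p,\quad \mu_fK^{-1}\bu_p+\nabla p_p=0,\quad
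\pt(s_0p_p+\alpha\dv\bbeta_p)+\dv\bu_p=q_p&&\text{in }\Omega_p .
\end{align*}
The interface conditions are
\begin{equation}\label{interface}
\bu_f\cdot\bn_f+(\pt\bbeta_p+\bu_p)\cdot\bn_p=0,\qquad
\bs_p\bn_p=-\bs_f\bn_f=p_p\bn_f+\bB(\bu_f-\pt\bbeta_p)\quad\text{on }\Gamma .
\end{equation}
Here $\bB=\mu_f\alpha_{BJS}\sum_{j}(K\btau_j\cdot\btau_j)^{-1/2}\btau_j\otimes\btau_j$, with orthonormal tangents $\btau_j$ that are constant on each face. We impose $\bu_f=0$ on $\Gamma_f$, $\bbeta_p=0$ on $\Gamma_p$, $p_p=0$ on $\Gamma_p^D$ and $\bu_p\cdot\bn_p=0$ on $\Gamma_p^N$. The initial values are $p_{p,0}$ and $\bbeta_{p,0}$. The Lam\'e parameters $\lambda_p,\mu_p$ and the symmetric permeability $K$ are smooth and positive (definite) on $\overline\Omega_p$. The constants satisfy $\mu_f>0$, $0\le\alpha\le1$, $\alpha_{BJS}\ge0$ and $0\le s_0\le s_{max}$.

We write $(\cdot,\cdot)$, $\|\cdot\|$ and $\|\cdot\|_j$ for the $L^2$ product, the $L^2$ norm and the $H^j$ norm on a subdomain, and $\ip\cdot\cdot$, $\|\cdot\|_\Gamma$ for the product and norm of $L^2(\Gamma)$. The norm $\|\cdot\|_{1/2,\Gamma}$ is the $H^{1/2}$ norm taken face by face, and $\|\cdot\|_{-1/2,\Gamma}$ is its dual. Let $\bV_f\subset H^1(\Omega_f)^d$, $\bX_p\subset H^1(\Omega_p)^d$ and $\bV_p\subset H(\mathrm{div};\Omega_p)$ be the subspaces defined by the essential boundary conditions. Set
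\begin{gather*}
a_f(\bu,\bv)=(2\mu_f\mathbf D(\bu),\mathbf D(\bv)),\qquad a_p^d(\bu,\bv)=(\mu_fK^{-1}\bu,\bv),\qquad b_\star(\bv,w)=-(\dv\bv,w)_{\Omega_\star}\ \ (\star=f,p),\\
a_p^e(\bbeta,\bxi)=(2\mu_p\mathbf D(\bbeta),\mathbf D(\bxi))+(\lambda_p\dv\bbeta,\dv\bxi),\qquad |\bv|_{BJS}^2=\ip{\bB\bv}{\bv},\\
b_d(\bv;w,\mu)=b_p(\bv,w)+\ip{\bv\cdot\bn_p}{\mu},\qquad
b_e(\bxi;w,\mu)=\alpha b_p(\bxi,w)+\ip{\bxi\cdot\bn_p}{\mu}.
\end{gather*}
With the multiplier $\lambda=p_p|_\Gamma$, the weak formulation of \cite{AKYZ} is
\begin{align}
&a_f(\bu_f,\bv_f)+b_f(\bv_f,p_f)+\ip{\bB(\bu_f-\pt\bbeta_p)}{\bv_f}+\ip{\bv_f\cdot\bn_f}{\lambda}=(\mathbf f_f,\bv_f),\label{w1}\\
&-b_f(\bu_f,w_f)=(q_f,w_f),\label{w2}\\
&a_p^e(\bbeta_p,\bxi)-\ip{\bB(\bu_f-\pt\bbeta_p)}{\bxi}+b_e(\bxi;p_p,\lambda)=(\mathbf f_p,\bxi),\label{w3}\\
&a_p^d(\bu_p,\bv_p)+b_d(\bv_p;p_p,\lambda)=0,\label{w4}\\
&s_0(\pt p_p,w)-b_e(\pt\bbeta_p;w,\mu)-b_d(\bu_p;w,\mu)-\ip{\bu_f\cdot\bn_f}{\mu}=(q_p,w),\label{w5}
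\end{align}
for all $\bv_f\in\bV_f$, $w_f\in L^2(\Omega_f)$, $\bxi\in\bX_p$, $\bv_p\in\bV_p$, $w\in L^2(\Omega_p)$ and $\mu\in H^{1/2}(\Gamma)$.

\section{Semi-discrete formulation}
The subdomains carry shape-regular simplicial meshes that resolve the faces and need not match on $\Gamma$. All element diameters are comparable to $h\le1$. We use the following spaces.
\begin{itemize}
\item $\bV_{f,h}\times W_{f,h}\subset\bV_f\times L^2(\Omega_f)$ is a uniformly inf-sup stable pair of affine Lagrange elements whose local spaces contain $\mathcal P_{k_f}^d\times\mathcal P_{k_f-1}$. Examples are MINI ($k_f=1$) and Taylor-Hood ($k_f\ge2$).
\item $\bV_{p,h}\times W_{p,h}$ is $\mathcal{RT}_{m-1}\times\mathcal P^{dc}_{m-1}$ with $m=k_p+1\ge1$, and $\Lambda_h=\bV_{p,h}\cdot\bn_p|_\Gamma$.
\item $\bX_{p,h}\subset\bX_p$ is the continuous Lagrange space of degree $k_s\ge1$.
\end{itemize}
The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $h$, $T$, $s_0$, the time step and the solution. We write $Q_h$ for the $L^2$ projections onto $W_{p,h}$ and $\Lambda_h$, and $\Pi_h$ for the Raviart-Thomas interpolant. For $(w,\mu)\in W_{p,h}\times\Lambda_h$, elements $E$ and $0<t\le1$ we have \cite{BBF,EG}
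\begin{equation}\label{RT}
b_d(\bv-\Pi_h\bv;w,\mu)=0,\qquad \|\bv-\Pi_h\bv\|_E\lesssim h^t|\bv|_{t,E}+h\|\dv\bv\|_E,\qquad \|\bv-\Pi_h\bv\|_{L^\infty}\lesssim h^m\|\bv\|_{C^m}.
\end{equation}

The semi-discrete method is \eqref{w1}--\eqref{w5} posed in the finite element spaces. Its initial data are $p^0_{p,h}=Q_hp_{p,0}$ and the solution $\bbeta_{p,h}^0\in\bX_{p,h}$ of
\begin{equation}\label{init}
a_p^e(\bbeta_{p,0}-\bbeta^0_{p,h},\bxi)+\alpha b_p(\bxi,p_{p,0}-Q_hp_{p,0})=0\qquad\forall\,\bxi\in\bX_{p,h}.
\end{equation}

For elementwise $H^1$ functions $w$ and for $\mu\in L^2(\Gamma)$ define
\[
\|(w,\mu)\|_{1,h}^2=\sum_E\|\nabla w\|_E^2+h^{-1}\sum_F\|[w]\|_F^2+h^{-1}\|\mu-w\|_\Gamma^2 .
\]
Here $F$ runs over the interior facets, where $[w]$ is the jump, and over the facets on $\Gamma_p^D$, where $[w]=w$. The multiplier norm of \cite{AKYZ} is given by $\|\mu\|_{\Lambda_h}^2=\|\mu\|_\Gamma^2+\sup\ip{\bv\cdot\bn_p}{\mu}^2/a_p^d(\bv,\bv)$, with the supremum over divergence-free $\bv\in\bV_{p,h}$. The next lemma collects standard facts.

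\begin{lemma}
For $(w,\mu)\in W_{p,h}\times\Lambda_h$, $\bxi\in\bX_p$ and $g\in L^2(\Gamma)$,
\begin{align}
&\|w\|+\|\mu\|_{\Lambda_h}\lesssim\|(w,\mu)\|_{1,h}\lesssim\sup_{\bv\in\bV_{p,h}}b_d(\bv;w,\mu)/\|\bv\|,\label{infsup}\\
&|b_d(\bxi;w,\mu)|\lesssim(\|\bxi\|+h\|\nabla\bxi\|)\,\|(w,\mu)\|_{1,h},\label{bd}\\
&|\ip g\mu|\lesssim(\|g\|_{-1/2,\Gamma}+h^{1/2}\|g\|_\Gamma)\,\|(w,\mu)\|_{1,h}.\label{gmu}
\end{align}
The bound \eqref{bd} also holds for all elementwise $H^1$ functions $w$ and all $\mu\in L^2(\Gamma)$.
\end{lemma}
\begin{proof}
For $\bv\in\bV_{p,h}+\bX_p$, integration by parts gives
\[
b_d(\bv;w,\mu)=\sum_E(\bv,\nabla w)_E-\sum_F\ip{\bv\cdot\bn_F}{[w]}_F+\ip{\bv\cdot\bn_p}{\mu-w}.
\]
The scaled trace inequality yields \eqref{bd}. It also yields $|b_d(\bv;w,\mu)|\lesssim\|\bv\|\|(w,\mu)\|_{1,h}$ on $\bV_{p,h}$, which bounds the supremum in $\|\mu\|_{\Lambda_h}$. For the second inequality in \eqref{infsup}, take $\bv$ with the interior moments of $\nabla w$, and with normal components $-h^{-1}[w]$ on the facets $F$ and $h^{-1}(\mu-w)$ on $\Gamma$. Finally, nodal averaging \cite{KP} gives $\tilde w\in H^1(\Omega_p)$, vanishing on $\Gamma_p^D$, with
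$\|\tilde w\|_1+h^{-1}\|w-\tilde w\|+h^{-1/2}\|\mu-\tilde w\|_\Gamma\lesssim\|(w,\mu)\|_{1,h}$.
This gives the remaining bounds.
\end{proof}

\subsection{Existence and uniqueness of the solution}
As in \cite{AKYZ}, the method is a differential-algebraic system $\mathbf E\,\pt X+\mathbf HX=L$. The vector $\mathbf EX$ represents the quantities that are differentiated in time. These are $\bB\bbeta_{p,h}|_\Gamma$ and the functional $s_0(p_{p,h},w)-b_e(\bbeta_{p,h};w,\mu)$. The initial condition means that at $t=0$ they take the values given by $(p^0_{p,h},\bbeta^0_{p,h})$.

\begin{lemma}
If $L\in H^1(0,T)$, then the semi-discrete problem has a unique solution in $H^1(0,T)$.
\end{lemma}
\begin{proof}
Suppose that $\mathbf EX=0$ and $\mathbf EY+\mathbf HX=0$. Then $X$ solves the homogeneous equations with $Y$ in place of $\pt X$. Testing \eqref{w3} with $\bbeta_{p,h}$ and using $\mathbf EX=0$ gives $a_p^e(\bbeta_{p,h},\bbeta_{p,h})+s_0\|p_{p,h}\|^2=0$. Next test \eqref{w3} with the displacement $\by$ of $Y$, test the other equations with the components of $X$, and add. This gives $\bu_{f,h}=0$, $\bu_{p,h}=0$ and $\bB\by=0$. Then $X=0$ by \eqref{infsup} and the Stokes inf-sup condition.

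Consequently $\mathbf E+\mathbf HP$ is invertible, where $P$ is a projection onto $\ker\mathbf E$. Multiplication by its inverse splits the system into a linear differential equation for $(I-P)X$ and an explicit formula for $PX$.
\end{proof}

\section{Stability analysis of the semi-discrete formulation}
We need stability for general loads. Let $\phi=(\bphi_f,\phi_{fp},\bphi_s,\bphi_p,\phi_{pp},\phi_\lambda)$ take the place of $(\bu_f,p_f,\bbeta_p,\bu_p,p_p,\lambda)$ in the discrete equations \eqref{w1}--\eqref{w5}. Let the right-hand sides be $F_f(\bv_f)$, $0$, $F_s(\bxi)$, $0$ and $F_p(w,\mu)$, and let the initial data be $(\phi_{pp}^0,\bphi_s^0)$. We measure $F_f$ and $F_s$ in the norms dual to $\|\cdot\|_1$, and $F_p$ in the norm dual to $\|\cdot\|_{1,h}$. Set
\[
\mathcal E=\tfrac12a_p^e(\bphi_s,\bphi_s)+\tfrac12s_0\|\phi_{pp}\|^2,\qquad
\mathcal D=a_f(\bphi_f,\bphi_f)+a_p^d(\bphi_p,\bphi_p)+|\bphi_f-\pt\bphi_s|_{BJS}^2 .
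\]
Testing \eqref{w3} with $\pt\bphi_s$ and the other equations with the components of $\phi$ gives
\begin{equation}\label{energy}
\frac{d}{dt}\big(\mathcal E-F_s(\bphi_s)\big)+\mathcal D=F_f(\bphi_f)+F_p(\phi_{pp},\phi_\lambda)-(\pt F_s)(\bphi_s).
\end{equation}
We use in turn \eqref{w4} with \eqref{infsup}, then \eqref{w3} with $\bxi=\bphi_s$, and then \eqref{w1} with the Stokes inf-sup condition. This gives
\begin{equation}\label{control}
\|(\phi_{pp},\phi_\lambda)\|_{1,h}\lesssim\mathcal D^{1/2},\qquad
\|\bphi_s\|_1\lesssim\mathcal D^{1/2}+\|F_s\|,\qquad
\|\phi_{fp}\|\lesssim\mathcal D^{1/2}+\|F_f\| .
\end{equation}
Hence the right-hand side of \eqref{energy} is at most $\frac12\mathcal D+C(\|F_f\|^2+\|F_p\|^2+\|F_s\|^2+\|\pt F_s\|^2)$.

To bound $\mathcal E(0)$, let $\bxi=\bphi_s(0)-\bphi_s^0$. The initial condition states that $\bB\bxi=0$ and $b_e(\bxi;w,\mu)=s_0(\phi_{pp}(0)-\phi_{pp}^0,w)$. With this test function \eqref{w3} contains no time derivative, and at $t=0$ it reads
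\[
a_p^e(\bphi_s(0),\bphi_s(0)-\bphi_s^0)+s_0(\phi_{pp}(0),\phi_{pp}(0)-\phi^0_{pp})=F_s(0)(\bxi).
\]
Thus $\mathcal E(0)\lesssim\|\bphi_s^0\|_1^2+s_0\|\phi_{pp}^0\|^2+\|F_s(0)\|^2$. Integrating \eqref{energy} and applying Young's inequality to $F_s(\bphi_s)$ gives the following result. Here and below, $L^q(X)$ stands for $L^q(0,T;X)$.

\begin{theorem}\label{t:stab}
The discrete solution satisfies
\begin{align*}
&\|\bphi_s\|_{L^\infty(H^1)}+\sqrt{s_0}\|\phi_{pp}\|_{L^\infty(L^2)}+\|\bphi_f\|_{L^2(H^1)}+\|\phi_{fp}\|_{L^2(L^2)}+\|\bphi_p\|_{L^2(L^2)}\\
&\qquad\qquad+\|(\phi_{pp},\phi_\lambda)\|_{L^2(1,h)}+|\bphi_f-\pt\bphi_s|_{L^2(BJS)}\\
&\quad\lesssim\|\bphi_s^0\|_1+\sqrt{s_0}\|\phi_{pp}^0\|+\|F_f\|_{L^2(0,T)}+\|F_p\|_{L^2(0,T)}+\|F_s\|_{H^1(0,T)}+\|F_s\|_{L^\infty(0,T)} .
\end{align*}
\end{theorem}

\section{Error analysis}
Let $U=(\bu_f,p_f,p_p,\bbeta_p)$ and let $\mathbb Y=C^{k_f+1}(\overline\Omega_f)^d\times C^{k_f}(\overline\Omega_f)\times C^{m+2}(\overline\Omega_p)\times C^{k_s+1}(\overline\Omega_p)^d$. We set
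\[
\NN_j=\|U\|_{H^j(0,T;\mathbb Y)}+\|U\|_{W^{j-1,\infty}(0,T;\mathbb Y)},\qquad
\nu=\min\{\gamma(k_f),\,\gamma(k_s),\,m+\tfrac12\}.
\]
We will show that the discrete solution is within $O(h^\nu)$ of a projection of the exact solution. The projection errors enter the error equations only through weak norms, which we estimate first.

\subsection{Approximation error}
Let $D$ be $\Omega_f$ or $\Omega_p$. To treat the Stokes and elasticity operators together, we write for pairs $X=(\bu,p)$ and $Y=(\bv,q)$
\[
A(X,Y)=(\mathbb C\nabla\bu,\nabla\bv)-(p,\dv\bv)-(q,\dv\bu),\qquad \|Y\|_j=\|\bv\|_j+\|q\|_{j-1},\qquad |Y|_*=|\nabla\bv|+|q| ,
\]
where the first term of $A$ is $a_f$ or $a_p^e$. For Stokes, $\HH=\bV_f\times L^2(\Omega_f)$ and $k=k_f$. For elasticity, $\HH=\bX_p$, $k=k_s$, and the scalar components are omitted. The finite element space $\HH_h$ satisfies
\begin{equation}\label{Ainfsup}
\big\||X_h|_*\big\|\lesssim\sup_{Y_h\in\HH_h}A(X_h,Y_h)/\big\||Y_h|_*\big\|\qquad\forall X_h\in\HH_h ,
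\end{equation}
and this inequality is invariant under dilations.

Let $I_h$ be a quasi-interpolant of Scott-Zhang type into $\HH_h$, and let $J_h$ be the nodal interpolant. For an element $E$ with patch $\tilde E$, for $1\le j\le k$ and $t\in\{2,\infty\}$, and for smooth $\omega$,
\begin{align}
\big\||Y-I_hY|_*+h^{-1}|\bv-I_h\bv|\big\|_{L^t(E)}&\lesssim h^j\big\||\nabla^jY|_*\big\|_{L^t(\tilde E)},\label{approx}\\
\|\omega Y_h-J_h(\omega Y_h)\|_{1,E}&\lesssim h\|\omega\|_{C^2}\|Y_h\|_{1,E}.\label{super}
\end{align}
The superapproximation property \eqref{super} follows by subtracting from $\omega$ and $\bv_h$ their means on $E$.

Let $\delta$ be the distance to $\partial D$, and let $\rho$ be the distance to the union of the relative boundaries of the faces of $D$. This union lies in finitely many affine subspaces of codimension two. The planar Hardy inequality \cite{Herbst}, applied in the planes normal to these subspaces, gives the second of the bounds
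\begin{equation}\label{hardy}
|\{\rho<a\}|\lesssim a^2,\qquad \|\rho^{-t}v\|\lesssim\|v\|_t\quad(0\le t<1).
\end{equation}
There is $c>0$ such that a ball $B(x,c\rho(x))$ meets at most one face. A Whitney construction therefore gives balls $B_i$ of radii $R_i$ with the following properties. The set $8B_i\cap D$ is a ball, or a half-ball whose flat side lies in one face. On $8B_i$ we have $\rho\simeq R_i$, and the balls $4B_i$ have bounded overlap. There are $\varphi_i\in C_c^\infty(B_i)$ with $0\le\varphi_i\le1$, $|\nabla\varphi_i|\lesssim R_i^{-1}$ and $\sum_i\varphi_i=1$ on $\overline D\cap\{\rho>0\}$.

We consider scalar or vector loads
\[
G(v)=(f,v)+\ip gv,\qquad |G|_0=\|f\|+\|g\|_{1/2,\Gamma},\qquad |G|_1=|G|_0+\|\delta\nabla f\| .
\]
For Stokes and elasticity, let $Z=(\bz,\pi)\in\HH$ solve $A(Z,Y)=G(\bv)$ for all $Y\in\HH$, and let $Z_h=(\bz_h,\pi_h)$ be its Galerkin approximation. For Darcy, let $\zeta\in H^1(\Omega_p)$ solve $(\mu_f^{-1}K\nabla\zeta,\nabla v)=G(v)$, where $\zeta$ and $v$ vanish on $\Gamma_p^D$.

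\begin{lemma}\label{l:shift}
There is $s\in(0,\frac12)$ such that $\|Z\|_{1+s}$ and $\|\zeta\|_{1+s}$ are bounded by $C\sup_vG(v)/\|v\|_{1-s}$.
\end{lemma}
\begin{proof}
For $|t|<\frac12$, the spaces $H^t(D)$ form a complex interpolation scale. So do the subspaces of $H^{1+t}(D)$ with zero trace on the Dirichlet boundary \cite{BE}. Each of the three operators maps the space of index $1+t$ boundedly into the dual of the space of index $1-t$, and is invertible for $t=0$. By \v Sne\u\i berg's theorem \cite{Sneiberg}, the indices at which such an operator is invertible form an open set.
\end{proof}

We now fix any $\sigma\in(0,1)$, $\sigma\ne\frac12$, for which the three problems satisfy
\begin{equation}\label{shift}
\|Z\|_{1+\sigma}\lesssim|G|_0,\qquad\|\zeta\|_{1+\sigma}\lesssim|G|_0,\qquad\text{and we set}\quad\theta=\min\{\sigma,\tfrac12\}.
\end{equation}
This is no restriction, since $\sigma=s$ is always allowed. In two dimensions with constant coefficients, some $\sigma>\frac12$ is allowed whenever the interior angles are less than $\pi$ at the points where a boundary condition changes type \cite{Grisvard,Nicaise,OS}.

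\subsubsection{Local regularity of discrete solutions}
In the next lemma, $B$ is one of the balls $B_i$, dilated to radius one together with $D$, the mesh and the coefficients, and $h$ is the dilated mesh size. We write $B^t=tB\cap D$. The function $\hat\delta$ is the distance to the flat side of $B^8$, with $\hat\delta=1$ if there is none. In both cases $\hat\delta$ is affine on $B^8$.

\begin{lemma}\label{l:local}
Let $Z_h$ be a finite element pair that satisfies the Dirichlet condition, if there is one, on the flat side of $B^8$. Suppose that $\RR(Y)=G(\bv)-A(Z_h,Y)$ vanishes for all $Y\in\HH_h$ supported in $4B$. Set
\[
N_0=\|Z_h\|_{1,B^4}+\|f\|_{B^4}+\|g\|_{1/2,\Gamma\cap4B},\qquad N_1=N_0+\|\hat\delta\nabla f\|_{B^4}.
\]
There is $h_0>0$, independent of $B$, such that for $h\le h_0$ there is a pair $\hat Z=Z_h+\Theta$ with
\[
\RR(Y)=A(\Theta,Y)\ \text{ for all }Y\in\HH\text{ supported in }B,\qquad
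\|\hat Z\|_{2,B^1}+h^{-1}\|\Theta\|_{1,B^1}\lesssim N_0 .
\]
If $k\ge2$, then also $\||\Theta|_*\|_{L^1(B^1)}\lesssim h^{3/2}N_1$.
\end{lemma}

\begin{proof}
Fix a smooth domain $\hat D$ with two boundary components and $B^4\subset\hat D\subset B^8$. Impose a Dirichlet condition on one component and a traction condition on the other, so that the flat side of $B^4$ keeps its type. The form $A$ is then invertible on the corresponding space $\hat\HH$. By \cite{ADN}, a load
\begin{equation}\label{regload}
F(\bv,q)=(\mathbf f_1,\bv)+(\mathbf F,\nabla\bv)+(f_2,q),\qquad \|\mathbf f_1\|+\|\mathbf F\|_1+\|f_2\|_1\lesssim1,
\end{equation}
produces a solution $\Phi$ with $\|\Phi\|_{2,\hat D}\lesssim1$. The constants are uniform, since the dilated coefficients are uniformly smooth and elliptic.

Let $\RR_b$ be the norm of $\RR$, dual to $\|\cdot\|_1$, on pairs supported in $bB$. Clearly $\RR_b\lesssim N_0$ for $b\le4$. Fix $b\in\{2,4\}$ and $\omega_0\in C_c^\infty(bB)$ with $\omega_0=1$ on $0.9\,bB$. Define $\Theta\in\hat\HH$ by
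\[
A(\Theta,Y)=\RR(\omega_0Y)\qquad\forall\,Y\in\hat\HH .
\]
For $F$ as in \eqref{regload} we have $F(\Theta)=\RR(\omega_0\Phi)=\RR(\omega_0\Phi-I_h(\omega_0\Phi))$. Therefore
\begin{equation}\label{weakTheta}
\|\Theta\|_1\lesssim\RR_b,\qquad |F(\Theta)|\lesssim h\RR_b .
\end{equation}

The pair $\hat Z=Z_h+\Theta$ solves the continuous problem with load $G$ in $B^{0.9b}$. Local elliptic regularity gives
\begin{equation}\label{regZ}
\|\hat Z\|_{2,B^{0.8b}}\lesssim N_0,\qquad \big\|\hat\delta\,|\nabla^2\hat Z|_*\big\|_{B^{0.7b}}\lesssim N_1 .
\end{equation}
For the second bound, apply the interior $H^2$ estimate to the first derivatives of $\hat Z$ on balls $B'$ of radius $a\simeq\hat\delta$. This gives $a\||\nabla^2\hat Z|_*\|_{B'}\lesssim\|\hat Z\|_{2,2B'}+\|f\|_{2B'}+a\|\nabla f\|_{2B'}$, and we sum the squares over a cover of bounded overlap.

Now let $\omega$ be a fixed smooth function supported in $0.6\,bB$, and let $X_h=J_h(\omega(I_h\hat Z-Z_h))\in\HH_h$. Near the support of $\omega$ we have $\|I_h\hat Z-Z_h\|_1\lesssim\RR_b+hN_0$. Hence \eqref{super} gives
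\begin{equation}\label{Xh}
\|\omega\Theta-X_h\|_1\lesssim\|\omega(\hat Z-I_h\hat Z)\|_1+h\RR_b+h^2N_0 .
\end{equation}
By \eqref{Ainfsup} and Poincar\'e's inequality, there is $Y_h=(\by_h,q_h)$ with $\||Y_h|_*\|=1$ and $\|X_h\|_1\lesssim A(X_h,Y_h)$. If $B^8$ has no Dirichlet side, we subtract from $\by_h$ its mean over $B^4$, which does not change $A(X_h,Y_h)$. In either case $\|Y_h\|_{1,B^4}\lesssim1$. We have $A(\omega\Theta,Y_h)=A(\Theta,\omega Y_h)+F(\Theta)$, where the commutator
\[
F(\bv,q)=(\mathbb C(\bv\otimes\nabla\omega),\nabla\by_h)-(q_h,\bv\cdot\nabla\omega)-(\mathbb C\nabla\bv,\by_h\otimes\nabla\omega)+(q,\by_h\cdot\nabla\omega)
\]
is of the form \eqref{regload}. Moreover, $A(\Theta,\omega Y_h)=\RR(\omega Y_h-J_h(\omega Y_h))$. By \eqref{super} and \eqref{weakTheta}, both terms are $O(h\RR_b)$. Together with \eqref{Xh} this gives
\begin{equation}\label{cacc}
\|\omega\Theta\|_1\lesssim\|\omega(\hat Z-I_h\hat Z)\|_1+h\RR_b+h^2N_0 .
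\end{equation}

First take $b=4$ and $\omega=1$ on $2B$. Then \eqref{cacc} gives $\RR_2\lesssim\|\Theta\|_{1,B^2}\lesssim hN_0$. Next repeat the construction with $b=2$. By \eqref{weakTheta} and \eqref{regZ}, the new pair $\hat Z$ satisfies the first assertion.

Finally let $k\ge2$, keep $b=2$, and choose $\omega$ as $\hat\delta$ times a cut-off function equal to one on $B$. We use \eqref{approx} with $j=1$ on elements where $\hat\delta\lesssim h$, and with $j=2$ on the others. By \eqref{regZ}, this gives $\|\omega(\hat Z-I_h\hat Z)\|_1\lesssim h^2N_1$, so $\|\omega\Theta\|_1\lesssim h^2N_1$. By \eqref{weakTheta}, the vector part of $\Theta$ has $L^2$ norm $O(h^2N_0)$. It follows that $\|(\hat\delta+h)|\Theta|_*\|_{B^1}\lesssim h^2N_1$. The last assertion follows from $\|(\hat\delta+h)^{-1}\|_{B^1}\lesssim h^{-1/2}$.
\end{proof}

\subsubsection{Weak norm estimates for the uncoupled projections}

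\begin{lemma}\label{l:ritz}
Let $X=(\bu,p)\in\HH$ with $\|\bu\|_{C^{k+1}}+\|p\|_{C^k}\le1$, and let $P_h\bu$ be the vector part of its Galerkin projection with respect to $A$. Then
\begin{equation}\label{ritz}
|G(\bu-P_h\bu)|\lesssim h^{k+1}|G|_0,\qquad |G(\bu-P_h\bu)|\lesssim h^{\gamma(k)}|G|_1 .
\end{equation}
For the elasticity problem we also have
\begin{equation}\label{divz}
|(\dv\bz_h,w-Q_hw)|\lesssim h^{m+1}|G|_0\|w\|_{C^m}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{shift}, $\|Z-Z_h\|_1\lesssim h^\sigma|G|_0$. With \eqref{hardy} this gives
\begin{equation}\label{Zh}
\big\|(\rho+h)^{-\sigma}|Z_h|_*\big\|\lesssim|G|_0 .
\end{equation}
Let $\mathcal I=\{i:R_i\ge h/h_0\}$. Extend $g$ from each face of $\Gamma$ to a function in $H^1(\mathbb R^d)$. Let $g_i$ be the extension from the face that meets $8B_i$, with $g_i=0$ if no face of $\Gamma$ does. With norms over $4B_i\cap D$, set
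\[
n_i=\big\||Z_h|_*\big\|+\|g_i\|+R_i\|\nabla g_i\|+R_i\|f\|,\qquad n_i'=n_i+R_i\|\delta\nabla f\| .
\]
By \eqref{Zh} and \eqref{hardy}, $\sum_{\mathcal I}R_i^{-2\sigma}n_i^2\lesssim|G|_0^2$ and $\sum_{\mathcal I}R_i^{-2\sigma}(n_i')^2\lesssim|G|_1^2$. By \eqref{hardy}, the sum $\sum_{\mathcal I}|B_i|R_i^{2\sigma-2\kappa}\lesssim\int_{\{\rho\gtrsim h\}}\rho^{2\sigma-2\kappa}$ is bounded for $\kappa=1$ and is $O(h^{2\theta-1})$ for $\kappa=\frac32$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{sums}
\sum_{\mathcal I}|B_i|^{1/2}\frac h{R_i}\,n_i\lesssim h|G|_0,\qquad
\sum_{\mathcal I}|B_i|^{1/2}\Big(\frac h{R_i}\Big)^{3/2}n_i'\lesssim h^{1+\theta}|G|_1 .
\end{equation}

For $i\in\mathcal I$ we apply Lemma~\ref{l:local}. If $8B_i\cap D$ has no Dirichlet side, we first subtract from $\bz_h$ its mean over $4B_i\cap D$, which does not change $\RR$. In the dilation, $\bz_h$ is multiplied by $R_i^{-1}$ and $f$ by $R_i$, while $\pi_h$ and $g$ keep their values. Then $R_i^{d/2}N_0\lesssim n_i$ and $R_i^{d/2}N_1\lesssim n_i'$. Scaling back, we obtain pairs $\hat Z_i=(\hat\bz_i,\hat\pi_i)=Z_h+\Theta_i$ such that, on $B_i\cap D$,
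\begin{equation}\label{scaled}
\|\nabla\hat\bz_i\|+R_i\|\nabla^2\hat\bz_i\|\lesssim n_i,\qquad
\big\||\Theta_i|_*\big\|_{L^1}\lesssim|B_i|^{1/2}\frac h{R_i}n_i,\qquad
\big\||\Theta_i|_*\big\|_{L^1}\lesssim|B_i|^{1/2}\Big(\frac h{R_i}\Big)^{3/2}n_i',
\end{equation}
where the last bound requires $k\ge2$.

Let $\Xi=X-I_hX$ and $\varphi_0=1-\sum_{\mathcal I}\varphi_i$. Galerkin orthogonality gives $G(I_h\bu-P_h\bu)=-A(Z_h,\Xi)$. Therefore
\[
G(\bu-P_h\bu)=\RR(\Xi)=\RR(\varphi_0\Xi)+\sum_{\mathcal I}A(\Theta_i,\varphi_i\Xi).
\]
By \eqref{approx}, $|\bu-I_h\bu|\lesssim h^{k+1}$ and $|\varphi_i\Xi|_*\lesssim h^k$ pointwise, also for $i=0$. The function $\varphi_0$ is supported in $\{\rho\lesssim h\}$. This set has volume $O(h^2)$ and meets $\Gamma$ in measure $O(h)$. By \eqref{Zh}, the $L^1$ norm of $|Z_h|_*$ over it is $O(h^{1+\sigma}|G|_0)$. Thus
\[
|\RR(\varphi_0\Xi)|\lesssim(h^{k+1+\sigma}+h^{k+3/2})|G|_0 .
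\]
Bounding the sum by \eqref{scaled} and \eqref{sums} proves \eqref{ritz}.

For \eqref{divz}, let $e=w-Q_hw$, so that $|e|\lesssim h^m\|w\|_{C^m}$. We write
\[
(\dv\bz_h,e)=(\varphi_0\dv\bz_h,e)+\sum_{\mathcal I}\Big(\big(\varphi_i\dv(\bz_h-\hat\bz_i),e\big)+\big((I-Q_h)(\varphi_i\dv\hat\bz_i),e\big)\Big).
\]
We have just seen that $\|\varphi_0\dv\bz_h\|_{L^1}\lesssim h|G|_0$. By \eqref{scaled}, the two functions paired with $e$ in the sum have $L^1$ norms $O(|B_i|^{1/2}hR_i^{-1}n_i)$. We conclude with \eqref{sums}.
\end{proof}

Next let $(\bar\bu_p,\bar p_p,\bar\lambda)\in\bV_{p,h}\times W_{p,h}\times\Lambda_h$ be the mixed projection of the Darcy variables. With $\bar\be=\bu_p-\bar\bu_p$ and $\bar\epsilon=(\bar\epsilon_p,\bar\epsilon_\lambda)=(Q_hp_p-\bar p_p,\,Q_h\lambda-\bar\lambda)$, it is defined by
\begin{equation}\label{mixed}
a_p^d(\bar\be,\bv)+b_d(\bv;\bar\epsilon)=0,\qquad b_d(\bar\be;w,\mu)=0
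\end{equation}
for all discrete $\bv,w,\mu$. For scalar loads we write $G(w,\mu)=(f,w)+\ip g\mu$. The next lemma is a weighted version of the duality argument of \cite{DR}.

\begin{lemma}\label{l:darcy}
If $\|p_p\|_{C^{m+2}}\le1$, then $\|\bar\be\|+\|\bar\epsilon\|_{1,h}\lesssim h^m$ and $|G(\bar\epsilon)|\lesssim h^{m+1/2}|G|_0$.
\end{lemma}

\begin{proof}
The field $\by=\Pi_h\bu_p-\bar\bu_p$ is divergence-free and has zero normal trace on $\Gamma\cup\Gamma_p^N$. Taking $\bv=\by$ in \eqref{mixed} and using \eqref{infsup} gives
\begin{equation}\label{mixedenergy}
\|\bar\be\|+\|\bar\epsilon\|_{1,h}\lesssim\|\bu_p-\Pi_h\bu_p\| ,
\end{equation}
and hence the first assertion.

Let $s$ be as in Lemma~\ref{l:shift}. Set $\beta=\frac12-s$, $\ell=Mh$, $\rho_\ell=\rho+\ell$ and $\omega=\rho_\ell^{-\beta}$. The number $M\ge1$ will be fixed below, and until then the constants do not depend on it. On each element, the relative oscillation of $\omega$ is $O(M^{-1})$. Hence $\bv=\Pi_h(\omega^2\by)$ satisfies $\|\omega^{-1}(\bv-\omega^2\by)\|\lesssim M^{-1}\|\omega\by\|$. By \eqref{mixed} and \eqref{RT}, $a_p^d(\bar\be,\bv)=(\bar\epsilon_p,\by\cdot\nabla\omega^2)$. Therefore
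\[
a_p^d(\by,\omega^2\by)=a_p^d(\by,\omega^2\by-\bv)+a_p^d(\Pi_h\bu_p-\bu_p,\bv)+(\bar\epsilon_p,\by\cdot\nabla\omega^2).
\]
Since $\|\omega\|\lesssim1$, we have $\|\omega(\bu_p-\Pi_h\bu_p)\|\lesssim h^m$. For large $M$ we obtain
\begin{equation}\label{wenergy}
\|\omega\bar\be\|\lesssim h^m+\ell^{-\beta}\|\rho_\ell^{-1}\bar\epsilon_p\| .
\end{equation}

Given $G$, let $\bpsi=-\mu_f^{-1}K\nabla\zeta$, so that $b_d(\bpsi;w,\mu)=-G(w,\mu)$. Set
\[
N_G=\|\zeta\|_{1+s}+\|\rho_\ell^{1-s}f\|+\|g\|_{1/2,\Gamma}.
\]
The local $H^2$ estimates on the balls $B_i$, scaled and summed as in the previous proof, give $\|\rho^{1-s}\nabla\bpsi\|\lesssim N_G$. We apply \eqref{RT} with $t=s$ on the elements that meet $\{\rho\le\ell\}$, and with $t=1$ on the others. This yields
\[
\|\omega^{-1}(\bpsi-\Pi_h\bpsi)\|\lesssim\ell^\beta(h^s+h\ell^{s-1})N_G\lesssim\ell^\beta h^sN_G .
\]
By \eqref{mixed} and integration by parts,
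\[
G(\bar\epsilon)=a_p^d(\bar\be,\Pi_h\bpsi)=a_p^d(\bar\be,\Pi_h\bpsi-\bpsi)+(\dv\bar\be,\zeta-Q_h\zeta)-\ip{\bar\be\cdot\bn_p}{\zeta-Q_h(\zeta|_\Gamma)}.
\]
Both $\dv\bar\be=(I-Q_h)\dv\bu_p$ and $\bar\be\cdot\bn_p=(I-Q_h)(\bu_p\cdot\bn_p)$ are $O(h^m)$. Thus
\begin{equation}\label{wdual}
|G(\bar\epsilon)|\lesssim\big(\ell^\beta h^s\|\omega\bar\be\|+h^{m+1/2}\big)N_G .
\end{equation}

Choose $f=\rho_\ell^{-2}\bar\epsilon_p$ and $g=0$. By \eqref{hardy}, $|(f,v)|\lesssim\|\rho^{1-s}f\|\|v\|_{1-s}$. Lemma~\ref{l:shift} then gives $N_G\lesssim\ell^{-s}\|\rho_\ell^{-1}\bar\epsilon_p\|$, and \eqref{wdual} becomes
\[
\ell^{-\beta}\|\rho_\ell^{-1}\bar\epsilon_p\|\lesssim M^{-s}\|\omega\bar\be\|+h^m .
\]
We insert this in \eqref{wenergy} and fix $M$ large, which gives $\|\omega\bar\be\|\lesssim h^m$. For general $G$ we have $N_G\lesssim|G|_0$, so \eqref{wdual} proves the second assertion.
\end{proof}

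\subsubsection{Construction of a coupled projection}
At each time we define discrete functions, marked by a tilde, through their errors
\[
\bchi_f=\bu_f-\tilde\bu_f,\quad\chi_{fp}=p_f-\tilde p_f,\quad\bchi_s=\bbeta_p-\tilde\bbeta_p,\quad\bchi_p=\bu_p-\tilde\bu_p,\quad\chi_\lambda=\lambda-\tilde\lambda,
\]
and $\epsilon=(\epsilon_p,\epsilon_\lambda)=(Q_hp_p-\tilde p_p,\,Q_h\lambda-\tilde\lambda)$. For all discrete test functions we require
\begin{align}
&a_f(\bchi_f,\bv_f)+b_f(\bv_f,\chi_{fp})=0,\qquad b_f(\bchi_f,w_f)=0,\label{p1}\\
&a_p^e(\bchi_s,\bxi)+\alpha b_p(\bxi,p_p-Q_hp_p)=0,\label{p2}\\
&a_p^d(\bchi_p,\bv_p)+b_d(\bv_p;\epsilon)=0,\qquad b_d(\bchi_p;w,\mu)+b_e(\pt\bchi_s;w,\mu)=0.\label{p3}
\end{align}
These are three uniquely solvable problems, solved in this order. The last terms in \eqref{p2} and \eqref{p3} are the two couplings that are too large to be treated as loads.

\begin{lemma}\label{l:proj}
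If $\|U\|_{\mathbb Y}+\|\pt U\|_{\mathbb Y}\le1$ at a given time, then at that time
\begin{align}
&\|\bchi_f\|_1+\|\chi_{fp}\|\lesssim h^{k_f},\qquad\|\bchi_s\|_1\lesssim h^{k_s}+h^m,\qquad\|\bchi_p\|+\|\epsilon\|_{1,h}\lesssim h^m+h^{k_s+1},\label{strong}\\
&\|\bchi\|_{-1/2,\Gamma}+h^{1/2}\|\bchi\|_\Gamma\lesssim h^\nu\quad\text{for }\bchi=\bchi_f\text{ and }\bchi=\pt\bchi_s,\label{weak1}\\
&\|\epsilon_p\|+\|\chi_\lambda\|_{-1/2,\Gamma}\lesssim h^\nu.\label{weak2}
\end{align}
\end{lemma}

\begin{proof}
The first two bounds in \eqref{strong} are standard energy estimates. By \eqref{p2},
\[
G(\tilde\bbeta_p-P_h\bbeta_p)=\alpha b_p(\bz_h,p_p-Q_hp_p).
\]
The same relations hold for the time derivatives. Lemma~\ref{l:ritz} therefore gives
\begin{equation}\label{chis}
\|\pt\bchi_s\|+h\|\pt\bchi_s\|_1\lesssim h^{k_s+1}+h^{m+1},\qquad|G(\pt\bchi_s)|\lesssim(h^{\gamma(k_s)}+h^{m+1})|G|_1 ,
\end{equation}
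as well as $\|\bchi_f\|_{-1/2,\Gamma}\lesssim h^{\gamma(k_f)}$.

Each $\bchi$ in \eqref{weak1} is the sum of an interpolation error, which is $O(h^{k+1})$ pointwise, and a finite element function $\bv_h$. The inverse inequality $\|\bv_h\|_{1/2,\Gamma}\lesssim h^{-1/2}\|\bv_h\|_\Gamma$ gives
\[
\|\bchi\|_\Gamma^2\lesssim h^{k+1}\|\bchi\|_\Gamma+h^{-1/2}\|\bchi\|_{-1/2,\Gamma}(\|\bchi\|_\Gamma+h^{k+1}).
\]
Since $\gamma(k)\le k+\frac32$, the left-hand side of \eqref{weak1} is $O(h^{\gamma(k_f)})$ for $\bchi_f$ and $O(h^{\gamma(k_s)}+h^{m+1})$ for $\pt\bchi_s$. This proves \eqref{weak1}.

We turn to the Darcy variables. We have
\begin{equation}\label{split}
b_e(\pt\bchi_s;w,\mu)=\alpha\,b_d(\pt\bchi_s;w,\mu)+(1-\alpha)\ip{\pt\bchi_s\cdot\bn_p}{\mu}.
\end{equation}
For discrete $(w,\mu)$ with $\|(w,\mu)\|_{1,h}\lesssim1$, the first term is $O(h^{k_s+1}+h^{m+1})$ by \eqref{bd} and \eqref{chis}. The second is $O(h^{\gamma(k_s)}+h^{m+1})$ by \eqref{gmu}. The differences $\bu^c=\tilde\bu_p-\bar\bu_p$ and $\epsilon^c=\bar\epsilon-\epsilon$ satisfy
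\[
a_p^d(\bu^c,\bv)+b_d(\bv;\epsilon^c)=0,\qquad b_d(\bu^c;w,\mu)=b_e(\pt\bchi_s;w,\mu).
\]
Taking $\bv=\bu^c$ and using \eqref{infsup} gives $\|\bu^c\|+\|\epsilon^c\|_{1,h}\lesssim h^{k_s+1}+h^{m+1}$. With Lemma~\ref{l:darcy}, this completes \eqref{strong}.

For \eqref{weak2}, note that $\|\lambda-Q_h\lambda\|_{-1/2,\Gamma}\lesssim h^{m+1/2}$. By Lemma~\ref{l:darcy}, it suffices to show that $|G(\epsilon^c)|\lesssim h^\nu$ when $|G|_0\le1$. Let $(\bpsi_h,\zeta_h,\hat\zeta_h)$ be the mixed projection of $(\bpsi,\zeta,\zeta|_\Gamma)$. Then $\|(\zeta_h,\hat\zeta_h)\|_{1,h}\lesssim\|\bpsi_h\|\lesssim1$, and
\[
G(\epsilon^c)=-b_d(\bpsi_h;\epsilon^c)=a_p^d(\bu^c,\bpsi_h)=-b_d(\bu^c;\zeta_h,\hat\zeta_h)=-b_e(\pt\bchi_s;\zeta_h,\hat\zeta_h).
\]
The second term in \eqref{split} is $O(h^\nu)$. So is the first if $m=1$, since then $\nu\le\frac32$.

If $m\ge2$, we apply \eqref{mixedenergy} to $\bpsi$, and use \eqref{shift}, \eqref{RT} and the approximation properties of $Q_h$. This gives $\|(\zeta_h-\zeta,\hat\zeta_h-\zeta)\|_{1,h}\lesssim h^\sigma$. Now write
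\[
b_d(\pt\bchi_s;\zeta_h,\hat\zeta_h)=(\pt\bchi_s,\nabla\zeta)+b_d(\pt\bchi_s;\zeta_h-\zeta,\hat\zeta_h-\zeta).
\]
Interior regularity gives $\|\nabla\zeta\|+\|\delta\nabla^2\zeta\|\lesssim1$, so the first term is $O(h^\nu)$ by \eqref{chis}. By \eqref{bd}, the second is $O(h^{k_s+1+\sigma}+h^{m+1})$, which is also $O(h^\nu)$.
\end{proof}

The projection depends linearly on $(U,\pt U)$ through a time-independent operator. Hence Lemma~\ref{l:proj} also applies to its time derivatives.

\subsection{Error estimates}
Let $\phi$ be the projection \eqref{p1}--\eqref{p3} minus the semi-discrete solution. Subtracting the discrete equations from \eqref{w1}--\eqref{w5} shows that $\phi$ solves the problem of Section~4 with
\begin{equation}\label{loads}
\begin{aligned}
F_f(\bv_f)&=-\ip{\bchi_f-\pt\bchi_s}{\bB\bv_f}-\ip{\bv_f\cdot\bn_f}{\chi_\lambda},\\
F_s(\bxi)&=\ip{\bchi_f-\pt\bchi_s}{\bB\bxi}-b_e(\bxi;\epsilon_p,\chi_\lambda),\\
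F_p(w,\mu)&=-s_0(\pt\epsilon_p,w)+\ip{\bchi_f\cdot\bn_f}{\mu}.
\end{aligned}
\end{equation}
By \eqref{init}, the initial data are $\bphi_s^0=0$ and $\phi_{pp}^0=-\epsilon_p(0)$. We combine the trace theorem, \eqref{infsup} and \eqref{gmu} with \eqref{weak1}--\eqref{weak2} and their first time derivatives. This shows that the right-hand side in Theorem~\ref{t:stab} is $O(h^\nu\NN_2)$.

It remains to add the projection errors from Lemma~\ref{l:proj} and the errors $\|p_p-Q_hp_p\|$ and $\|\lambda-Q_h\lambda\|_{\Lambda_h}=\|\lambda-Q_h\lambda\|_\Gamma$, which are $O(h^m)$. Since
\[
r_f=\min\{k_f,\nu\},\qquad r_d=\min\{m,k_s+1,\nu\},\qquad r_s=\min\{k_s,m,\nu\},
\]
we arrive at the main result.

\begin{theorem}\label{t:main}
Assume that $\NN_2<\infty$, and let $r_f,r_d,r_s$ be given by \eqref{orders}, \eqref{gamma} and \eqref{shift}. The semi-discrete solution with the initial data of Section~3 satisfies
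\begin{align*}
\|\bu_f-\bu_{f,h}\|_{L^2(H^1)}+\|p_f-p_{f,h}\|_{L^2(L^2)}&\le Ch^{r_f}\NN_2,\\
\|\bu_p-\bu_{p,h}\|_{L^2(L^2)}+\|\lambda-\lambda_h\|_{L^2(\Lambda_h)}&\le Ch^{r_d}\NN_2,\\
\|\bbeta_p-\bbeta_{p,h}\|_{L^\infty(H^1)}&\le Ch^{r_s}\NN_2,\\
\sqrt{s_0}\|p_p-p_{p,h}\|_{L^\infty(L^2)}+\|p_p-p_{p,h}\|_{L^2(L^2)}&\le Ch^{\min\{m,\nu\}}\NN_2,\\
|(\bu_f-\pt\bbeta_p)-(\bu_{f,h}-\pt\bbeta_{p,h})|_{L^2(BJS)}&\le Ch^{\nu-1/2}\NN_2,
\end{align*}
where $C$ is independent of $h$, $T$ and $s_0\in[0,s_{max}]$.
\end{theorem}

Since $\gamma(k)\ge k+1$, the following consequence does not involve $\theta$.

\begin{corollary}\label{c:full}
On all Lipschitz polytopes:
\begin{itemize}
\item[(a)] the Stokes variables converge with order $k_f$ if $k_f\le\min\{m,k_s+1\}$;
\item[(b)] the Darcy variables converge with order $m$ if $m\le\min\{k_f,k_s\}+1$;
\item[(c)] the displacement converges with order $k_s$ if $k_s\le\min\{m,k_f+1\}$.
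\end{itemize}
The three conditions hold together exactly when $k_f,k_s\in\{k_p,k_p+1\}$.
\end{corollary}

\section{Fully discrete formulation}
Let $\tau\le1$, $t_n=n\tau$, $T=t_N$ and $d_\tau u^n=(u^n-u^{n-1})/\tau$. The backward Euler method consists of the discrete equations \eqref{w1}--\eqref{w5} at the times $t_n$, $1\le n\le N$, with $d_\tau$ in place of $\pt$. It starts from $(p_{p,h}^0,\bbeta_{p,h}^0)$. We replace the norms of $L^2(0,T;X)$ and $L^\infty(0,T;X)$ by $(\tau\sum_{n=1}^N\|u^n\|_X^2)^{1/2}$ and $\max_n\|u^n\|_X$. The following theorem is proved in the Appendix.

\begin{theorem}\label{t:full}
Assume that $\NN_3<\infty$. The fully discrete solution exists and is unique. It satisfies the estimates of Theorem~\ref{t:main} in the discrete norms, with $d_\tau$ in place of $\pt$ and with each bound $Ch^r\NN_2$ replaced by $C(h^r+\tau)\NN_3$. The constant is independent of $h$, $\tau$, $T$ and $s_0$.
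\end{theorem}

\section{Sharpness of the estimates}
We denote the semi-discrete errors in $\bu_f,p_f,\bu_p,p_p,\lambda,\bbeta_p$ by $\be_f,e_{fp},\be_p,e_{pp},e_\lambda,\be_s$. For discrete test functions they satisfy \eqref{w1}--\eqref{w5} with zero right-hand sides. Set
\[
\Err_f=\|\be_f\|_{L^2(H^1)}+\|e_{fp}\|_{L^2(L^2)},\qquad\Err_d=\|\be_p\|_{L^2(L^2)},\qquad\Err_s=\|\be_s\|_{L^\infty(H^1)} .
\]
We use the domain of the convergence test in \cite{AKYZ}, namely $\Omega_f=(0,1)^2$ and $\Omega_p=(0,1)\times(-1,0)$, with tangent $\btau=(1,0)$ on $\Gamma$. Let $\Gamma_p^D$ be the bottom side, and let $T=\mu_f=\mu_p=\lambda_p=1$, $K=\mathbf I$ and $s_0=0$. By the remark after \eqref{shift}, Theorem~\ref{t:main} holds here with $\theta=\frac12$.

Each mesh consists of equal squares cut by parallel diagonals, and the coarser one has side $h=2^{-n}$ with $n$ large. The Stokes pair is MINI or Taylor-Hood. The source terms are always computed from the chosen exact solution.

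\subsection{A fixed smooth solution}
Let $\alpha=\alpha_{BJS}=1$, and let $\vartheta\in C_c^\infty(0,1)$ equal $e^x$ on $[\frac14,\frac34]$. We take $p_f=0$ and prescribe
\[
\bu_f=\bbeta_p=t^2\vartheta(x)(1,1),\qquad p_p=t^2\vartheta(x)\qquad\text{on }\Gamma .
\]
The conditions \eqref{interface} can then be solved for the normal derivatives of $\bu_f$, $\bbeta_p$ and $p_p$. We extend these data to smooth functions that vanish near the outer boundary. We arrange that, on a square in the interior of each subdomain, the functions are given by the above formulas with $e^x$ in place of $\vartheta$. Let $\kappa=\max\{k_f,m,k_s\}+3$.

\begin{lemma}\label{l:low1}
For this solution, $\Err_f\gtrsim h^{k_f}$, $\Err_d\gtrsim h^m$ and $\Err_s\gtrsim h^{k_s}$. Moreover:
\begin{itemize}
\item[(i)] $\Err_s\gtrsim h^m$ if $k_s>m$, and $\Err_d\gtrsim h^{k_s+1}$ if $m>k_s+1$;
\item[(ii)] if the fluid mesh is $\kappa$ times finer than the other, then $\Err_f\gtrsim h^{m+1/2}+h^{k_s+3/2}$;
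\item[(iii)] if the poroelastic mesh is $\kappa$ times finer than the other, $m\ge k_f+2$ and $k_s\ge k_f+1$, then $\Err_d\gtrsim h^{k_f+3/2}$ and $\Err_s\gtrsim h^{k_f+3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first three bounds already hold for the best approximations on the interior squares. This follows by Taylor expansion, because $x^{k_f+1}(1,1)$, $(x^m,0)$ and $x^{k_s+1}(1,1)$ are not in the respective local spaces.

(i) Let $L_m$ be the Legendre polynomial and let $\Psi(a)=\int_{-1}^aL_m$. For a horizontal edge in the interior square of $\Omega_p$, let $l_1,l_2$ be the hat functions of its left and right ends. On the two adjacent triangles set
\[
\bxi=(l_1+l_2)^{m+1}\,\Psi\Big(\frac{l_2-l_1}{l_1+l_2}\Big)\btau .
\]
This is a polynomial of degree $m+1\le k_s$ that is divisible by $l_1l_2$, so it extends by zero to an element of $\bX_{p,h}$. On each horizontal chord of the two triangles, $\dv\bxi$ is a positive multiple of the Legendre polynomial of degree $m$ of the chord. Thus $\dv\bxi\perp W_{p,h}$ and $(e^x,\dv\bxi)\simeq h^{m+1}$. The sum $\bxi$ over all such edges has $\|\bxi\|_1\lesssim h^{-1}$. By \eqref{w3}, $a_p^e(\be_s,\bxi)=(p_p,\dv\bxi)\simeq t^2h^{m-1}$, which gives the first bound.

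For the second bound, define $w$ on each triangle of the interior square as the projection of $e^x$ onto the orthogonal complement of $\mathcal P_{k_s-1}$ in $\mathcal P_{k_s}$, and set $w=0$ elsewhere. Then $w\in W_{p,h}$, $w\perp\dv\bX_{p,h}$ and $\|w\|\simeq h^{k_s}$. By \eqref{w5},
\[
2t\|w\|^2=-(\dv(\Pi_h\bu_p-\bu_{p,h}),w)\lesssim h^{-1}(\|\be_p\|+h^m)\|w\| .
\]

(ii) Each coarse edge on $\Gamma$ has $\kappa-1$ interior nodes of the fine mesh. Denote their hat functions by $l_1,\dots,l_{\kappa-1}$. For $1\le j\le\kappa-2$, let $\psi_j$ be the sum of $\sum_{i=0}^j(-1)^{j-i}\binom jil_{i+1}$ over the coarse edges in $[\frac14,\frac34]$. Being a $j$-th difference, $\psi_j$ is orthogonal to $\mathcal P_{j-1}$ on each coarse edge. Moreover,
\[
\ip{e^x}{\psi_j}\simeq h^j,\qquad\|\psi_j\|+h\|\nabla\psi_j\|\lesssim h^{1/2},\qquad|\ip v{\psi_j}|\lesssim h^{1/2}\|v\|_1 .
\]
Test \eqref{w1} with $\psi_m\bn_f$. The discrete multiplier drops out, so $t^2h^m\lesssim h^{-1/2}(\|\be_f\|_1+\|e_{fp}\|)$. With the test function $\psi_{k_s+1}\btau$ the discrete displacement drops out, and we obtain the same upper bound for $th^{k_s+1}$.

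(iii) Under these assumptions, Theorem~\ref{t:main} gives $\Err_d+\Err_s\lesssim h^{k_f+1}$. The function $\psi=\psi_{k_f+1}$ now lives on the poroelastic mesh, and it is orthogonal to the trace of $\bu_{f,h}$. Take $(w,\mu)=(0,\psi)$ in \eqref{w5} and integrate in time. Since
\[
|\ip{\be_p\cdot\bn_p}{\psi}|=|\ip{(\Pi_h\bu_p-\bu_{p,h})\cdot\bn_p}{\psi}|\lesssim h^{-1/2}(\|\be_p\|+h^m),
\]
we obtain
\[
h^{k_f+1}\lesssim h^{-1/2}(\Err_d+h^m)+h^{1/2}\Err_s\lesssim h^{-1/2}\Err_d+h^{k_f+3/2}.
\]
Next take $\bxi=\psi\btau$ in \eqref{w3}. By \eqref{w4} and \eqref{infsup}, $\|(Q_he_{pp},Q_he_\lambda)\|_{1,h}\lesssim\|\be_p\|$. Then \eqref{bd} gives $|b_e(\bxi;e_{pp},e_\lambda)|\lesssim h^{m-1/2}+h^{1/2}\|\be_p\|$. Integration in time yields $h^{k_f+1}\lesssim h^{-1/2}\Err_s+h^{k_f+3/2}$. For small $h$ both claims follow.
\end{proof}

\subsection{The lowest order elements}
It remains to show that $\gamma(1)=2$ cannot be increased. Here the grids match and the exact solution may depend on $h$. Let $g\ne0$ be continuous and piecewise linear on the coarsest mesh of the family, with support in the interior of $\Gamma$. Let $G(\bv)=\ip g{\bv\cdot\mathbf a}$ with $\mathbf a=\btau$ or $\mathbf a=\bn_f$. For the Stokes or the elasticity problem, let $\bs_h=\mathbb C\nabla\bz_h-\pi_h\mathbf I$ be the stress of $Z_h$. Let $\mathcal M_h$ be the total variation of the measure $\dv\bs_h$ in the open set $D$.

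\begin{lemma}\label{l:mass}
There is $\bv\in C_c^\infty(D)^2$ with $\|\bv\|_{C^{k+1}}\le1$ such that the projection of $(\bv,0)$ satisfies $G(\bv-P_h\bv)\gtrsim h^{k+1}\mathcal M_h$. If $k=1$, then $\mathcal M_h\gtrsim1$ for small $h$.
\end{lemma}

\begin{proof}
For compactly supported $\bv$ we have $G(\bv-P_h\bv)=-(\bs_h,\nabla\bv)$. The measure $\dv\bs_h$ has polynomial densities on the triangles and on the interior edges. Let $\mathcal M'$ and $\mathcal M''$ be the masses of these two parts. On each triangle, take $\bv$ to be a smooth bump of height $ch^{k+1}$ times the normalized density. This gives a value $\gtrsim h^{k+1}\mathcal M'$. The same construction on disjoint discs around the edge midpoints gives at least $h^{k+1}(c\mathcal M''-C\mathcal M')$. The better of the two choices proves the first claim.

Let $k=1$, and let $\bz_h^1$ be the piecewise linear part of $\bz_h$. We show that $\nabla^2\bz_h^1$ has total variation $\lesssim\mathcal M_h$. The jump of $\nabla\bz_h^1$ across an edge has the form $\mathbf c\otimes\bn$, so by ellipticity it is controlled by the jump of $(\mathbb C\nabla\bz_h^1)\bn$. This settles the elasticity case.

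For MINI the pressure is continuous, so only the bubble part $\mathbf cb$ on each triangle remains to be controlled. The pressure gradient is constant there. Hence the divergence and the curl of the density of $\dv\bs_h$ are $2\mathbf c\cdot\nabla\Delta b$ and $\nabla\Delta b\times\mathbf c$. For $b=xy(1-x-y)$ we have $\nabla\Delta b=(-2,-2)\ne0$. By scaling, the contribution of the bubbles to the edge masses is $O(\mathcal M')$.

If $\mathcal M_h\to0$ along a subsequence, then the $L^2$ limit $\bz$ of $\bz_h^1$ is affine. It vanishes on three sides of $D$, so $\bz=0$. The traction $g\mathbf a$ is then constant on $\Gamma$, which is false.
\end{proof}

In the next lemma the suprema are over smooth exact solutions with $\NN_2\le1$.

\begin{lemma}\label{l:low2}
Let $\alpha=0$.
\begin{itemize}
\item[(i)] If $\alpha_{BJS}=1$ and $k_f\ge k_s$, then $\sup\Err_f\gtrsim h^{k_s+1}\mathcal M_h$, where $\mathcal M_h$ belongs to the elasticity problem with $\mathbf a=\btau$.
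\item[(ii)] If $\alpha_{BJS}=1$ and $k_f=1$, then $\sup\Err_s\gtrsim h^2$.
\item[(iii)] If $\alpha_{BJS}=0$, $k_f=1$ and $m\ge2$, then $\sup\Err_d\gtrsim h^2$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case $\bv$ is given by Lemma~\ref{l:mass}, and the components of the exact solution that are not mentioned are zero.

(i) Take $\bbeta_p=t\bv$. Let $\bv_h\in\bV_{f,h}$ be an $H^1$-bounded extension of $\bz_h|_\Gamma$. When we add \eqref{w1} tested with $\bv_h$ to \eqref{w3} tested with $\bz_h$, the interface terms cancel. Thus
\[
|G(tP_h\bv-\bbeta_{p,h})|=|a_p^e(\be_s,\bz_h)|\lesssim\|\be_f\|_1+\|e_{fp}\| .
\]
Testing \eqref{w1} with a fixed piecewise linear extension of $g\btau$ gives the same bound for $|G(\pt\be_s)|$. The initial condition gives $G(\be_s(0))=0$. Since $tG(\bv-P_h\bv)=G(\be_s)-G(tP_h\bv-\bbeta_{p,h})$, integration in time gives $G(\bv-P_h\bv)\lesssim\Err_f$.

(ii) Use the Stokes problem with $\mathbf a=\btau$, and take $\bu_f=\bv$. We have
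\begin{equation}\label{Gid}
G(\bv-P_h\bv)=G(\be_f)-A((\be_f,e_{fp}),Z_h).
\end{equation}
Extending $\bz_h|_\Gamma$ into $\bX_{p,h}$ and adding the equations as in (i) bounds the last term by $C\|\be_s\|_1$. Testing \eqref{w3} with an extension of $g\btau$ gives $|\int_0^1G(\be_f)\,dt|\lesssim\Err_s$. Hence $h^2\lesssim\Err_s$.

(iii) Use the Stokes problem with $\mathbf a=\bn_f$, and take $\bu_f=\bv$. By \eqref{w3}, \eqref{w4} and \eqref{infsup}, $\|\be_s\|_1\lesssim\|e_\lambda\|_\Gamma\lesssim\|\be_p\|$. By \eqref{w1}, the last term in \eqref{Gid} is $O(\|\be_p\|)$. Equation \eqref{w5} gives $\dv\be_p=0$, and hence $|\ip{\be_p\cdot\bn_p}g|\lesssim\|\be_p\|$. With $\mu=g$ it also gives $G(\be_f)=-\ip{(\pt\be_s+\be_p)\cdot\bn_p}g$. We multiply \eqref{Gid} by $t(1-t)$ and integrate by parts in time to obtain $h^2\lesssim\Err_d$.
\end{proof}

\begin{theorem}\label{t:sharp}
Let $k_f,m,k_s\ge1$ and $\star\in\{f,d,s\}$, and let $r_\star$ be given by \eqref{orders} with $\theta=\frac12$. For suitable $\alpha,\alpha_{BJS}\in\{0,1\}$ and a suitable fixed ratio of the mesh sizes,
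\[
\sup_{\NN_2\le1}\Err_\star\gtrsim h^{r_\star}.
\]
Moreover, if one of the conditions (a)--(c) of Corollary~\ref{c:full} fails, then the corresponding error loses at least half an order for a fixed $C^\infty$ solution.
\end{theorem}

\begin{proof}
Consider the first entry that attains the minimum in \eqref{orders}. If this entry is $\gamma(k_f)$, then $m\ge k_f+2$ and $k_s\ge k_f+1$. Hence Lemma~\ref{l:low1} covers every entry other than $\gamma(1)$, and Lemmas~\ref{l:mass} and \ref{l:low2} cover $\gamma(1)$.

For the second statement we use Lemma~\ref{l:low1}. If (a) fails, part (ii) applies. If (b) fails, part (i) applies when $m>k_s+1$, and part (iii) applies otherwise. If (c) fails, part (i) applies when $k_s>m$, and part (iii) applies otherwise.
\end{proof}

\subsection{The role of the corners}
Our last result shows that a gain beyond the order $k_s+1$ implies a corresponding amount of elliptic regularity. A regularity exponent therefore has to appear in \eqref{gamma}.

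\begin{proposition}\label{p:corner}
Let $\Omega_f,\Omega_p$ be arbitrary polygons as in Section~2, with matching, uniformly refined meshes. Keep the coefficients of this section, with $\alpha=0$, $\alpha_{BJS}=1$ and $k_f\ge k_s$. Let $\bz$ solve the elasticity problem with a tangential traction $g\btau$, where $g$ is as above and is supported inside one face of $\Gamma$. Suppose that $\Err_f\lesssim h^{k_s+1+a}\NN_2$ for all smooth solutions, with some $a\in(0,\frac12]$. Then $\bz\in H^{1+a'}(\Omega_p)^2$ for all $0<a'<a$.
\end{proposition}

\begin{proof}
The first claim of Lemma~\ref{l:mass} and Lemma~\ref{l:low2}(i) do not use the shape of the domains. They give $\mathcal M_h\lesssim h^a$. Let $E$ be a triangle of the mesh of size $2h$. If $\dv\bs_h=0$ in the interior of $E$, then $\bz_h$ is analytic there, and hence it is a single polynomial. By equivalence of norms and scaling, $|\bz_h-J_{2h}\bz_h|_{1,E}$ is therefore bounded by a constant times the mass of $\dv\bs_h$ in the interior of $E$.

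Since $\bz_{2h}$ is the Ritz projection of $\bz_h$, it follows that $\|\bz_h-\bz_{2h}\|_1\lesssim\mathcal M_h\lesssim h^a$. The inverse inequality gives $\|\bz_h-\bz_{2h}\|_{1+a'}\lesssim h^{a-a'}$, which is summable over the refinement levels.
\end{proof}

\section{Conclusions}
We have replaced the common order $\min\{k_f,k_p+1,k_s\}$ of the Lagrange multiplier method by a separate order for each subproblem, with constants independent of the final time. Every variable is guaranteed the order of its own space, on every Lipschitz polytope, if and only if $k_f,k_s\in\{k_p,k_p+1\}$. For all degrees, the orders $r_f$, $r_d$ and $r_s$ with $\theta=\frac12$ are sharp.

Some questions remain. The case $\theta<\frac12$ affects only methods with a space of order at least four, and for it we have only the partial converse in Proposition~\ref{p:corner}. We do not claim that the separate bounds for the Darcy pressure and the slip are sharp. Brezzi-Douglas-Marini spaces and discontinuous coefficients, which \cite{AKYZ} allows, are not covered.

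\section{Appendix: fully discrete analysis}
\begin{proof}[Proof of Theorem~\ref{t:full}]
Consider the problem of Section~4 with $d_\tau$ in place of $\pt$ and with loads $F_f^n,F_s^n,F_p^n$. The same test functions, together with $(u^n,d_\tau u^n)\ge\frac12d_\tau\|u^n\|^2$, give
\[
d_\tau\mathcal E^n+\mathcal D^n\le F_f^n(\bphi_f^n)+F_p^n(\phi_{pp}^n,\phi_\lambda^n)+F_s^n(d_\tau\bphi_s^n).
\]
The bounds \eqref{control} hold for each $n\ge1$. For zero data these relations give $\phi^n=0$, so every time step is uniquely solvable. Summation by parts gives
\[
\tau\sum_{n=1}^jF_s^n(d_\tau\bphi_s^n)=F_s^j(\bphi_s^j)-F_s^1(\bphi_s^0)-\tau\sum_{n=2}^j(d_\tau F_s^n)(\bphi_s^{n-1}).
\]
By \eqref{control} and Young's inequality,
\begin{equation}\label{dstab}
\max_n\mathcal E^n+\tau\sum_{n=1}^N\mathcal D^n\lesssim\mathcal E^0+\max_n\|F_s^n\|^2+\tau\sum_{n=1}^N\big(\|F_f^n\|^2+\|F_p^n\|^2+\|F_s^n\|^2\big)+\tau\sum_{n=2}^N\|d_\tau F_s^n\|^2 .
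\end{equation}

Now let $\phi^n$ be the projection \eqref{p1}--\eqref{p3} at $t_n$ minus the fully discrete solution. Write $\mathcal T_nu=d_\tau u(t_n)-\pt u(t_n)$. In terms of \eqref{loads}, the loads for $\phi^n$ are
\begin{gather*}
F_f^n=F_f(t_n)-\ip{\bB\mathcal T_n\tilde\bbeta_p}{\cdot},\qquad F_s^n=F_s(t_n)+\ip{\bB\mathcal T_n\tilde\bbeta_p}{\cdot},\\
F_p^n(w,\mu)=F_p(t_n)(w,\mu)+s_0(\mathcal T_n\tilde p_p,w)-b_e(\mathcal T_n\tilde\bbeta_p;w,\mu).
\end{gather*}
In any norm in space, Taylor's formula gives
\begin{gather*}
\tau\sum_{n\ge1}\|\mathcal T_nu\|^2\lesssim\tau^2\|\pt^2u\|^2_{L^2},\qquad\max_n\|\mathcal T_nu\|\le\tau\|\pt^2u\|_{L^\infty},\qquad\tau\sum_{n\ge2}\|d_\tau\mathcal T_nu\|^2\lesssim\tau^2\|\pt^3u\|^2_{L^2},\\
\tau\sum_{n\ge1}\big(\|u(t_n)\|^2+\|d_\tau u(t_n)\|^2\big)\lesssim\|u\|_{H^1(0,T)}^2 .
\end{gather*}
By Lemma~\ref{l:proj} and its first two time derivatives, the loads \eqref{loads} contribute $O(h^{2\nu}\NN_3^2)$ to \eqref{dstab}, and so does $\mathcal E^0$. Furthermore, $\|\pt^j\tilde\bbeta_p\|_1\lesssim\|\pt^jU\|_{\mathbb Y}$ and $\|\pt^2\tilde p_p\|\lesssim\|\pt^2U\|_{\mathbb Y}+\|\pt^3U\|_{\mathbb Y}$. Hence the truncation terms contribute $O(\tau^2\NN_3^2)$. The theorem follows from \eqref{control}, Lemma~\ref{l:proj} and the triangle inequality, as in Section~5.2.
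\end{proof}

\end{document}
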